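\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eqd}{\overset{\rm law}{=}}
\newcommand{\step}[1]{\par\vspace*{2mm}\noindent\textit{#1}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Gaussian fluctuations for Ising models on Erd\H{o}s-R\'enyi graphs]{The exact range of Gaussian fluctuations of the magnetization for Ising models on Erd\H{o}s-R\'enyi random graphs}
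\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ising model of Bovier and Gayrard on the directed Erd\H{o}s-R\'enyi graph, for an arbitrary edge probability $p=p(N)$ and a bounded inverse temperature $\beta=\beta(N)$. Put $\lambda=2Np\tanh(\beta/(2Np))$. We prove that the magnetization (at low temperature, its modulus) obeys a quenched Central Limit Theorem if and only if $\sqrt N|\lambda-1|\to\infty$, and we identify the variance. For fixed $\beta>1$ we find a deterministic centering whenever $Np\to\infty$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Description of the model}
Let $(\eps_{i,j})_{i,j=1}^N$ be independent Bernoulli variables with parameter $p=p(N)\in(0,1]$. They are the edge indicators of a directed Erd\H{o}s-R\'enyi graph $G$. The dilute Curie-Weiss model at inverse temperature $\beta>0$ is the random probability measure
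\begin{equation}\label{gibbs}
\mu(\sigma)=\frac1{Z_N}\exp\Big(\frac{\beta}{2Np}\sum_{i,j=1}^N\eps_{i,j}\sigma_i\sigma_j\Big),\qquad\sigma\in\{-1,+1\}^N.
\end{equation}
We are interested in the law of the magnetization $M=\sum_i\sigma_i$ under $\mu$ for a typical graph. For $p=1$ the answer is classical \cite{Ellis,ENR}. If $\beta<1$, then $M/\sqrt N$ is asymptotically normal with variance $1/(1-\beta)$. If $\beta>1$, then $(|M|-Nm^+)/\sqrt N$ is asymptotically normal, where $m^+$ is the positive root of $m=\tanh(\beta m)$. At $\beta=1$ the limit is not Gaussian.

Bovier and Gayrard \cite{BG} introduced \eqref{gibbs} and proved a law of large numbers when $Np\to\infty$. Kabluchko, L\"owe and Schubert \cite{KLS1} proved the quenched Central Limit Theorem for fixed $\beta<1$ and $p^3N^2\to\infty$. In \cite{KLS2} they weakened this condition to $Np\to\infty$ and also treated $\beta=1$. Less is known at low temperature. For fixed $\beta>1$ the Central Limit Theorem was obtained for $p^3N\to\infty$ in \cite{KLS3}, and for $p\gg N^{-1/2}$ by Deb and Mukherjee \cite{DebM}. The authors of \cite{KLS3} expect some variant of it to hold whenever $Np\to\infty$.

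For bounded average degree, the free energy was found by Dembo and Montanari \cite{DM}, and its fluctuations by Coja-Oghlan et al.\ \cite{CO}. Giardin\`a, Giberti, van der Hofstad and Prioriello \cite{GGHP} proved a quenched Central Limit Theorem for $M$ in the uniqueness regime, which excludes low temperature at zero field. Prodromidis and Sly \cite{PS} determined the non-Gaussian limit at the critical point. The annealed model, which reduces to a Curie-Weiss model, is treated in \cite{ADS,Ei}.

In this note we decide for every $p(N)$ and every bounded $\beta(N)$ whether the quenched fluctuations are Gaussian.

\subsection{Main results}
Set
\[
d=2Np,\qquad\gamma=\beta/d,\qquad\theta=\tanh\gamma,\qquad\lambda=d\theta,\qquad\xi(\eta)=\artanh(\theta\tanh\eta).
\]
All of these may depend on $N$. Throughout we assume that $\beta\to\beta_*\in[0,\infty)$ and $d\to d_*\in[0,\infty]$. For bounded $\beta$ this only amounts to passing to a subsequence. Other limits are also marked by a star.

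The variance at low temperature is described by the tree recursion
\begin{equation}\label{rde}
X\eqd h+\sum_{l=1}^{P}\xi(X_l),
\end{equation}
where $P$ is Poisson with mean $d$, the $X_l$ are copies of $X\ge0$, and all are independent. For $h>0$ it has a unique solution \cite[Lemma 2.3]{DM}. As $h\downarrow0$, this solution decreases stochastically to the maximal solution for $h=0$, which is non-zero if and only if $\lambda>1$ \cite{Ly}. Let $X(h)$, $h\ge0$, denote these solutions for the limiting parameters. If $d_*=\infty$, we read \eqref{rde} as $X=h+\beta_*\bE\tanh X$, so that $X(h)$ is a constant. Here and below, $\bE$ is the expectation over auxiliary variables, while $\P$ and $\E$ refer to the graph. For $\lambda>1$ define
\begin{equation}\label{chi}
\chi=\frac{\dd}{\dd h}\Big|_{h=0+}\bE\tanh X(h)\quad\text{if }\lambda_*>1,\qquad\qquad\chi=\frac1{2(\lambda-1)}\quad\text{if }\lambda_*=1.
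\end{equation}
We will see that the derivative exists and lies in $(0,\infty)$.

For a function $T_N$ of the spins and the graph, we write $T_N\Rightarrow\mathfrak N_{0,1}$ if the L\'evy distance between the law of $T_N$ under $\mu$ and the standard normal law tends to $0$ in $\P$-probability.

\begin{theorem}\label{main}
Let $p=p(N)\in(0,1]$ and $\beta=\beta(N)$ be as above.
\begin{enumerate}
\item[(a)] If $\sqrt N(\lambda-1)\to-\infty$, then $\sqrt{(1-\lambda)/N}\,M\Rightarrow\mathfrak N_{0,1}$.
\item[(b)] If $\sqrt N(\lambda-1)\to+\infty$, and $\mathrm{med}_N$ is a median of $|M|$ under $\mu$, then
\[
\frac{|M|-\mathrm{med}_N}{\sqrt{N\chi}}\Rightarrow\mathfrak N_{0,1}.
\]
\item[(c)] If $\sqrt N(\lambda-1)$ is bounded, then there are no $b_N\in\mathbb R$ and $s_N>0$, even depending on $G$, such that $(M-b_N)/s_N\Rightarrow\mathfrak N_{0,1}$ or $(|M|-b_N)/s_N\Rightarrow\mathfrak N_{0,1}$.
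\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) contains the main theorem of \cite{KLS1} and both Gaussian limits of \cite{KLS2}. Indeed, if $Np\to\infty$, then $\lambda-\beta\to0$, and $1-\lambda\sim1/(12N^2p^2)$ for $\beta=1$. Part (b) covers all degrees, bounded or not, and reaches down to the critical window.
\end{remark}

The centering in (b) depends on the graph. Our second result says when this can be avoided.

\begin{theorem}\label{center}
Let $\lambda_*>1$. The median in Theorem~\ref{main}(b) can be replaced by a deterministic sequence if and only if $Np\to\infty$. In that case one can take $N\bar m_N$, where $\bar m_N=\bE\tanh X$ and $X$ is the non-zero solution of \eqref{rde} with $h=0$ and parameters $d(N)$, $\theta(N)$. For fixed $\beta>1$ and $Np\to\infty$,
\begin{equation}\label{expansion}
\bar m_N=m^+-\frac{\beta^2(m^+)^3\chi+o(1)}{2Np},\qquad\chi=\frac{1-(m^+)^2}{1-\beta(1-(m^+)^2)}.
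\end{equation}
In particular, the Curie-Weiss centering $Nm^+$ is then admissible if and only if $p\sqrt N\to\infty$.
\end{theorem}

The proofs do not use moments of the partition function. We add a small field $h$ and use the cavity method (see \cite{Ta}) to show that the empirical law of the effective fields nearly solves \eqref{rde}. The key point is that the error is bounded by the $h$-derivative of a monotone quantity. It can therefore be integrated over all scales of $h$, down to the scale at which the two phases coexist. Deducing a Central Limit Theorem from concavity in $h$ is an idea taken from \cite{Ellis,GGHP}. The comparison of energies in Lemma~\ref{zero} is in the spirit of \cite{MMS,BD}.

Section 2 collects estimates on the removal of a vertex and on the recursion \eqref{rde}. Section 3 derives the approximate recursion and its consequences. The theorems are proved in Section 4.

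\section{Technical preparation}
In Sections 2 and 3 we assume $d_*>0$. Then $\gamma$ is bounded and $\theta_*<1$. We write $A\lesssim B$ if $A\le CB$ for large $N$, where $C$ does not depend on $N$, the graph or the field.

\subsection{Correlation inequalities}
For $h\in[0,1]$ let $\mu_h$ be the probability measure proportional to $\eee^{hM}\mu$, with expectation $\la\cdot\ra_h$ and covariance $\la\cdot\,;\cdot\ra_h$. Put
\[
m_i=\la\sigma_i\ra_h,\quad\eta_i=\artanh m_i,\quad c_{ij}=\la\sigma_i;\sigma_j\ra_h,\quad x_k=\frac1N\sum_im_i^k,\quad x=x_1.
\]
A dot denotes $\partial_h$. Thus $\dot m_i=\sum_jc_{ij}$ and $N\dot x=\la M;M\ra_h$. We use the following classical facts on ferromagnets with non-negative field, see \cite{Le} and \cite[Chapter 4]{GJ}.
\begin{itemize}
\item (Griffiths) Products of spins have non-negative expectations and covariances. In particular, their expectations increase when edges are added.
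\item (FKG) Increasing functions have non-negative covariance.
\item (GHS) $m_i$ is concave in $h\ge0$. In particular, $\dot m_i\le m_i/h$.
\item (Lebowitz) For independent samples $\sigma,\sigma'$ put $t=(\sigma+\sigma')/2$ and $q=(\sigma-\sigma')/2$. Then $\la f(q)g(t)\ra\le\la f(q)\ra\la g(t)\ra$ for monomials $f,g$, and hence for power series with non-negative coefficients.
\end{itemize}

\subsection{Removing a vertex}
Let $h>0$ and let $G^\circ$ be $G$ without the vertex $N$. Quantities computed on $G^\circ$, with the same $\gamma$ and $h$, carry a circle. For instance, $x_k^\circ=\frac1N\sum_{i<N}(m_i^\circ)^k\le x_k$. We write $\E^\circ=\E[\,\cdot\,|G^\circ]$. Loops do not affect $\mu_h$. The index $e$ runs over the $2(N-1)$ possible edges between $N$ and the other vertices, and $\eps_e$ is the indicator of $e$. As an index of $m^\circ$, $\eta^\circ$ or $c^\circ$, it stands for the endpoint other than $N$. Put $\Delta=x-x^\circ$ and
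\[
\ell=\gamma\sum_e\eps_e,\quad y=h+\gamma\sum_e\eps_em_e^\circ,\quad\hat Y=h+\sum_e\eps_e\xi(\eta_e^\circ),\quad R=\gamma^2\sum_{e\ne e'}\eps_e\eps_{e'}c^\circ_{ee'}.
\]
The letter $\Lambda$ denotes a variable of the form $C\eee^{C\ell}$, where $C\ge1$ may change from one occurrence to the next. We have $\hat Y\le y$, because $\xi(\eta)\le\gamma\tanh\eta$. Moreover, $y,R\le\Lambda$ and $1\le\dot y\le\min(y/h,\Lambda N)$.

\begin{lemma}\label{cavity}
For every graph we have $|\eta_N-\hat Y|\le\Lambda yR$, $\eta_N\le\Lambda y$, and
\begin{equation}\label{Delta}
0\le\Delta\le\frac{\Lambda y\dot y}N\le\Lambda y\min\Big(1,\frac y{Nh}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Gibbs averages in this proof refer to $G^\circ$. List the neighbours of $N$, with multiplicity, as $v_1,\dots,v_k$, and let $S_l=\gamma(\sigma_{v_1}+\dots+\sigma_{v_l})$. We claim that for $S=S_l$ and $j<N$,
\begin{equation}\label{three}
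\begin{gathered}
0\le\la\sinh(h+S)\ra\le\Lambda y,\qquad0\le\la\sigma_j;\sinh(h+S)\ra\le\Lambda\la\sigma_j;S\ra,\\
0\le\la\sigma_j;\cosh(h+S)\ra\le\Lambda y\la\sigma_j;S\ra.
\end{gathered}
\end{equation}
The lower bounds are Griffiths' inequalities. The function $g(u)=u\cosh\ell-\sinh u$ is odd and increasing on $[-\ell,\ell]$. By FKG, $\la g(S)\ra$ is at least its value at zero field, which is $0$. Thus $\la\sinh S\ra\le y\cosh\ell$, and the first bound follows. The second is FKG applied to $S\cosh(h+\ell)-\sinh(h+S)$.

For the third, let $T$ and $Q$ be the linear form $S$ evaluated at $t$ and $q$. By Lebowitz' inequality,
\[
\la\sigma_j;\cosh(h+S)\ra=2\la q_j\sinh Q\,\sinh(h+T)\ra\le2\la q_j\sinh Q\ra\la\sinh(h+T)\ra.
\]
The last factor is at most $\Lambda y$, by the argument just used. Given $t$, the non-zero $q_i$ form a ferromagnet with zero field, so $\la q_jg(Q)\ra\ge0$ by FKG. Hence $2\la q_j\sinh Q\ra\le2\la q_jQ\ra\cosh\ell=\la\sigma_j;S\ra\cosh\ell$. This proves \eqref{three}.

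Define $f_l$ by $\tanh f_l=\la\sinh(h+S_l)\ra/\la\cosh(h+S_l)\ra$. Then $f_0=h$, and summing over $\sigma_N$ shows that $f_k=\eta_N$. With $j=v_l$, $u=\tanh f_{l-1}$, $v=\theta m_j^\circ$ and $A=h+S_{l-1}$, the addition formulas give
\[
\tanh f_l=\frac{u+v+r_1}{1+uv+r_2},\qquad r_1=\frac{\theta\la\sigma_j;\cosh A\ra}{\la\cosh A\ra},\quad r_2=\frac{\theta\la\sigma_j;\sinh A\ra}{\la\cosh A\ra}.
\]
By \eqref{three}, this differs from $\frac{u+v}{1+uv}=\tanh(f_{l-1}+\xi(\eta_j^\circ))$ by at most $r_1+(u+v)r_2\le\Lambda y\gamma\la\sigma_j;S_{l-1}\ra$. Both arguments of $\tanh$ lie in $[0,h+\ell]$, so their difference obeys a bound of the same form. Summing over $l$ yields $|\eta_N-\hat Y|\le\Lambda yR$, and thus $\eta_N\le\Lambda y$.

Finally, $m_j-m_j^\circ=\la\sigma_j;\cosh(h+S_k)\ra/\la\cosh(h+S_k)\ra$. We apply \eqref{three}, sum over $j<N$ and add $m_N\le\Lambda y$ to get \eqref{Delta}.
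\end{proof}

\begin{lemma}\label{cond}
We have $\E^\circ\Lambda\lesssim1$. For $r\ge1$ and $G^\circ$-measurable $g_i\ge0$,
\[
\E^\circ\Big[\Lambda\Big(\gamma\sum_e\eps_eg_e\Big)^r\Big]\lesssim\frac1N\sum_{i<N}g_i^r,\qquad\E^\circ[\Lambda y^rR]\lesssim\frac1N\E^\circ[\Lambda y^r\dot y].
\]
\end{lemma}

\begin{proof}
Since $\gamma$ and $d\gamma$ are bounded, $\E^\circ\eee^{C\ell}\le\exp(d(\eee^{C\gamma}-1))\lesssim1$. Likewise $\E^\circ[\Lambda\eps_e]\lesssim p$. The first displayed bound now follows from $(\gamma\sum\eps_eg_e)^r\le\ell^{r-1}\gamma\sum\eps_eg_e^r$ and $p\gamma=\beta/(2N)$.

For the second, by symmetry it is enough to sum over pairs with $m_{e'}^\circ\le m_e^\circ$. If $\eps_e=1$, then switching on $e'$ at most doubles $y$ and multiplies $\Lambda$ by a bounded factor. Hence $\E^\circ[\Lambda y^r\eps_e\eps_{e'}]\lesssim p\,\E^\circ[\Lambda y^r\eps_e]$. It remains to use $p\gamma\sum_{e'}c^\circ_{ee'}\lesssim\dot m_e^\circ/N$.
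\end{proof}

\subsection{The tree recursion}
Note that $\xi$ is bounded, increasing and strictly concave on $[0,\infty)$, with $\xi'(\eta)=\theta\sech^2\eta/(1-\theta^2\tanh^2\eta)$.

\begin{lemma}\label{unique}
Let $d<\infty$, $\theta<1$, $d\theta>1$ and $h=0$. Then \eqref{rde} has exactly one non-zero solution, and its law is continuous in $(d,\theta)$.
\end{lemma}

\begin{proof}
Let $X,X'$ be non-zero solutions. They have finite means. They are positive with the same probability, namely the positive root of $\zeta=1-\eee^{-d\zeta}$. So $r(c)=\bE(X'\wedge c)/\bE(X\wedge c)$ extends to a positive continuous function on $[0,\infty]$ with $r(0)=1$. Suppose that $t=\min r<1$.

Let $f\not\equiv0$ be bounded, continuous, increasing and concave with $f(0)=0$. It is a mixture of the functions $\cdot\wedge c$, so $\bE f(X')\ge t\,\bE f(X)$. Apply this to the functions $f(u+\xi(\cdot))-f(u)$ and replace the summands in \eqref{rde} one at a time. We obtain $\bE f(X')\ge\bE f(S_t)$, where $(S_u)_{u\ge0}$ is the compound Poisson process with rate $d$ and jumps distributed as $\xi(X)$.

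The function $u\mapsto\bE f(S_u)$ has the decreasing derivative $d\,\bE[f(S_u+\xi(X))-f(S_u)]$. Being also analytic, bounded and non-constant, it is strictly concave. Hence $\bE f(X')>t\,\bE f(S_1)=t\,\bE f(X)$. With $f=\cdot\wedge c$ this gives $r(c)>t$ for $0<c<\infty$. With $f=\xi$ it gives $r(\infty)>t$, because $\bE X=d\,\bE\xi(X)$ and likewise for $X'$. This contradicts the definition of $t$. Thus $r\ge1$, and $r\equiv1$ by symmetry, so the two laws agree.

The maximal solution is stochastically increasing in $d$ and $\theta$. Along a convergent sequence of parameters with limit in the stated range, the solutions are therefore tight, and their limit points are non-zero solutions. This gives continuity.
\end{proof}

In the next lemma all parameters take their limiting values. For $d_*=\infty$ this means $\xi=0$ and $d\xi'=\beta_*\sech^2$.

\begin{lemma}\label{resolvent}
Let $\lambda_*>1$, $X=X(0)$ and $Kf(\eta)=d\xi'(\eta)\,\bE f(X+\xi(\eta))$ for $\eta\ge0$. There is a positive function $w\in C^1[0,\infty)$, with $w$ and $w'$ bounded, such that $w-Kw=\sech^2$.
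\end{lemma}

\begin{proof}
We first find $v$, comparable to $\sech^2$, and $\rho<1$ with $Kv\le\rho v$. If $d_*=\infty$, take $v=\sech^2$ and $\rho=\beta_*(1-(m^+)^2)$. Otherwise let
\[
J(\eta,\zeta)=\partial_\eta\partial_\zeta\log(1+\theta\tanh\eta\tanh\zeta)=\frac{\theta\sech^2\eta\,\sech^2\zeta}{(1+\theta\tanh\eta\tanh\zeta)^2}.
\]
We have $\xi'(\eta)J(u+\xi(\eta),\zeta)=\xi'(\zeta)J(\eta,u+\xi(\zeta))$, since both sides equal
\[
\partial_\eta\partial_\zeta\log\big(1+\theta\tanh u\,(\tanh\eta+\tanh\zeta)+\theta^2\tanh\eta\tanh\zeta\big).
\]
Put $v(\eta)=\bE[XJ(\eta,X)]$ and let $X'$ be an independent copy of $X$. The Mecke formula for the Poisson sum \eqref{rde} and the above symmetry give, respectively,
\[
v(\eta)=d\,\bE[\xi(X')J(\eta,X+\xi(X'))],\qquad Kv(\eta)=d\,\bE[X'\xi'(X')J(\eta,X+\xi(X'))].
\]
As $\xi(u)>u\xi'(u)$ for $u>0$, we get $v-Kv\ge c\sech^2$ for some $c>0$, and so $Kv\le\rho v$.

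It follows that $\|K^n1\|_\infty\le C\rho^n$. Since $|(Kf)'|\le C\|f\|_\infty+K|f'|$, also $\|(K^n\sech^2)'\|_\infty\le C(n+1)\rho^n$. Take $w=\sum_{n\ge0}K^n\sech^2$.
\end{proof}

\section{Expectation and variance in a small field}

\subsection{The approximate recursion}
Let $P_1,\dots,P_N$ be independent auxiliary Poisson variables with mean $2p$, and put $Y=Y(h)=h+\sum_iP_i\xi(\eta_i)$. This is the right-hand side of \eqref{rde} for the empirical law of the $\eta_i$. Since $d\xi(\eta)$ is Lipschitz in $\tanh\eta$, uniformly in $N$,
\begin{equation}\label{Ylip}
\bE|Y-Y^\circ|\lesssim\Delta,\qquad\bE|Y(h')-Y(h)|\lesssim|h'-h|+|x(h')-x(h)|.
\end{equation}
A \emph{test function} is a function $W\in C^2[0,\infty)$, possibly depending on $N$, with $W(0)=0$ and $|W'|,|W''|\lesssim1$. Set
\[
D_W=\frac1N\sum_iW(\eta_i)-\bE W(Y),\qquad U_W=W(\eta_N)-\bE W(Y).
\]

\begin{lemma}\label{identity}
Let $F$ be a function of $G$ that is invariant under relabelling the vertices, and let $F^\circ$ be any function of $G^\circ$. Then $\E[FD_W]=\E[FU_W]$ and $|\E^\circ U_W|\lesssim\E^\circ[\Lambda y\dot y]/N$. Moreover,
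\begin{equation}\label{key}
|\E[FD_W]|\lesssim\E\big[|F-F^\circ|(\Lambda y+x^\circ)\big]+\frac1N\E\big[|F^\circ|\Lambda y\dot y\big].
\end{equation}
\end{lemma}

\begin{proof}
The first claim is exchangeability. In $U_W$, replace $\eta_N$ by $\hat Y$ and $Y$ by $Y^\circ$. By Lemmas~\ref{cavity} and~\ref{cond} and by \eqref{Ylip}, this changes $\E^\circ U_W$ by $O(\E^\circ[\Lambda y\dot y]/N)$.

In law, $Y^\circ$ arises from $\hat Y$ by replacing each $\eps_e$ by a Poisson variable with mean $p$. For a function on the integers with second differences bounded by $B$, one such replacement changes the expectation by at most $Bp^2/2$. The total change is therefore $O(\sum_ep^2\gamma^2m_e^\circ)=O(\E^\circ y/N)$. This proves the second claim. Finally, $|U_W|\lesssim\eta_N+h+x\lesssim\Lambda y+x^\circ$, which gives \eqref{key}.
\end{proof}

Write $\kappa=\lambda-1$. For $W(\eta)=\eta$ we have $D_W=\Psi-\kappa x-h$, where
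\[
\Psi=\frac1N\sum_i\psi(m_i),\qquad\psi(u)=\sum_{k=3,5,\dots}(1-\lambda\theta^{k-1})\frac{u^k}k.
\]
We denote the norm of $L^r(\P)$ by $\|\cdot\|_r$.

\begin{lemma}\label{moments}
Let $\lambda_*\le1$ and $Nh\to\infty$. For integers $r\ge2$ and $q\ge0$ we have $\|\Lambda y\|_r\lesssim\|x\|_r$ and
\begin{equation}\label{ME}
\E x^{q+3}\lesssim\E[x^q\Psi]\lesssim\E x^{q+3},\qquad\big|\E[x^q(\Psi-\kappa x-h)]\big|\lesssim\frac{\E x^{q+2}}{Nh}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A=\|m_N\|_r=(\E x_r)^{1/r}$. Since $m_i\ge\tanh h$, we have $h\lesssim x$, and Lemma~\ref{cond} gives $\|\Lambda y\|_r\lesssim A$. Put $Z=\theta\sum_e\eps_em_e^\circ$. Lemma~\ref{cavity} and the subadditivity of $\tanh$ yield $m_N\le h+Z+\Lambda yR$. Here
\[
\E(\Lambda yR)^r\le\E[\Lambda y^rR]\lesssim A^r/(Nh)=o(A^r).
\]
For any $\delta>0$,
\[
\E^\circ Z^r\le\sum_ep\theta m_e^\circ\,\E^\circ(\theta m_e^\circ+Z)^{r-1}\le(1+\delta)\lambda\theta^{r-1}x_r^\circ+C_\delta\,x^\circ x_{r-1}^\circ.
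\]
As $\lambda_*\theta_*<1$, H\"older's inequality gives $\E Z^r\le\rho A^r+C\|x\|_rA^{r-1}$ with $\rho<1$. Altogether $A\lesssim\|x\|_r$, which proves the first claim.

For large $N$ we have $(1-\lambda\theta^2)m_i^3/3\le\psi(m_i)\le\eta_i^3/3$. Together with $\|\eta_N\|_{q+3}\lesssim\|x\|_{q+3}$, this gives the two bounds on $\E[x^q\Psi]$. The last bound is \eqref{key} with $F=x^q$ and $F^\circ=(x^\circ)^q$. Indeed, by \eqref{Delta} both terms on the right are $O(\E(\Lambda y+x^\circ)^{q+2}/(Nh))$.
\end{proof}

\subsection{Laws of large numbers at low temperature}
For the rest of this section let $\sqrt N\kappa\to+\infty$. We define a scale $a$ and, for $\tau\in[0,1]$, numbers $z(\tau)>0$ and variables $V_\tau$.

If $\lambda_*>1$, let $a=1$, $V_\tau=X(\tau)$ and $z(\tau)=\bE\tanh X(\tau)$.

If $\lambda_*=1$, let $a=\sqrt\kappa$ and consider the linear recursion
\begin{equation}\label{linear}
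V\eqd\theta_*\sum_{l=1}^PV_l,
\end{equation}
where $P$ is Poisson with mean $d_*=1/\theta_*$. For $d_*=\infty$ we read it as $V=\bE V$. On laws with a given mean and finite variance, the right-hand side is a $\sqrt{\theta_*}$-contraction in the $L^2$-Wasserstein distance. So there is exactly one such solution with mean $z$. Its $k$-th cumulant is $\theta_*^{k-1}\bE V^k$. Provided that $\bE V^3<\infty$, this gives
\begin{equation}\label{Vmom}
\bE V^2=\frac{z^2}{1-\theta_*},\qquad\frac{1-\theta_*^2}3\,\bE V^3=\alpha z^3,\qquad\text{where }\alpha=\frac{1+2\theta_*}{3(1-\theta_*)}.
\end{equation}
Let $z(\tau)$ be the positive root of $\alpha z^3=z+\tau$, and let $V_\tau$ be the solution with mean $z(\tau)$. Note that $\alpha z(0)^2=1$ and $z'(0)=1/2$.

In both cases $\kappa$ is of order $a^2$, and $Na^4\to\infty$. We write $z_0=z(0)$. From now on, distances between laws are $L^1$-Wasserstein distances. As $\tau\downarrow0$, the law of $V_\tau$ tends to that of $V_0$.

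\begin{lemma}\label{lln}
Let $h=\tau a^3$ with $\tau\in(0,1]$ fixed. For every $r$ we have $\|\Lambda y\|_r\lesssim a$ and $x/a\to z(\tau)$ in $L^r$. The empirical law of the $\eta_i/a$ and the law of $Y/a$ given $G$ both converge in probability to the law of $V_\tau$.
\end{lemma}

\begin{proof}
The bound $\|x\|_r+\|\Lambda y\|_r\lesssim a$ is trivial if $\lambda_*>1$. If $\lambda_*=1$, then $1/(Nh)=o(a)$, and \eqref{ME} with $q=r-3$ gives $\|x\|_r^3\lesssim a^2\|x\|_r+a^3+a\|x\|_r^2$. So the bound holds again, by Lemma~\ref{moments}.

Along a subsequence, $\eta_N/a$ converges in law, with all moments, to some $V$. Let $g$ be smooth with $g(0)=0$ and $g'$ compactly supported. Then $g(\eta_i/a)$ is an $O(1/a)$-Lipschitz function of $m_i$. Group the edges according to their larger endpoint. The graph without the vertex $i$ does not depend on the $i$-th group. Hence the Efron-Stein inequality and \eqref{Delta} give
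\[
\Var\Big(\frac1N\sum_ig(\eta_i/a)\Big)\lesssim\frac{N\,\E\Delta^2}{a^2}\lesssim\frac{a^2}{Nh^2}\to0.
\]
So the empirical law converges in probability to the law of $V$. Next,
\[
\bE\eee^{-uY/a}=\exp\Big(-\frac{uh}a-\frac dN\sum_i\big(1-\eee^{-u\xi(\eta_i)/a}\big)\Big),\qquad u\ge0.
\]
Thus the law of $Y/a$ converges in probability to the right-hand side, evaluated at $V$, of the limiting recursion \eqref{rde} if $\lambda_*>1$, and of \eqref{linear} if $\lambda_*=1$. The moment bounds turn weak convergence into Wasserstein convergence.

Now apply \eqref{key} with $F=F^\circ=1$ and $W=a^2g(\cdot/a)$. It gives $\E g(\eta_N/a)-\E\bE g(Y/a)=O(1/(Nh))\to0$. So $V$ solves the recursion. If $\lambda_*>1$, this identifies $V$. If $\lambda_*=1$, divide the last bound in \eqref{ME} with $q=0$ by $a^3$ and use \eqref{Vmom}. We find that $z=\bE V$ satisfies $\alpha z^3=z+\tau$. In both cases $V$ has the law of $V_\tau$, whatever the subsequence, and $x/a\to z(\tau)$ follows.
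\end{proof}

\begin{lemma}\label{zero}
At zero field, $|M|/(Na)\to z_0$ in probability under the joint law of $G$ and $\sigma$.
\end{lemma}

\begin{proof}
Let $h=\tau a^3$. Since $\E\la M;M\ra_h\le N\E x/h=o(N^2a^2)$, we have $\E\la(M/(Na)-z(\tau))^2\ra_h\to0$. The law of $|M|$ under $\mu_h$ has a density proportional to $\cosh(h|M|)$ with respect to its law under $\mu$, and therefore dominates it. Letting $\tau\downarrow0$, we get $\E\la(M^2/(Na)^2-z_0^2)_+\ra_0\to0$. It remains to show that
\begin{equation}\label{lower}
\liminf_{N\to\infty}\E\la M^2\ra_0/(Na)^2\ge z_0^2.
\end{equation}

Fix $\delta\in(0,1)$. Keep $\gamma$ and $h$, and let the edge probability $u$ vary in $[p_-,p]$, where $p_-=p-\delta\kappa/(2N\theta)$. By Griffiths' inequalities, $\Phi(u)=\E_u\log\la\eee^{hM}\ra_0$ satisfies $0\le\Phi(u)\le Nh\,\E_px\le C\tau Na^4$, with $C$ independent of $\tau$.

Adding an absent edge $(i,j)$ multiplies the partition function by $(1+\theta c)\cosh\gamma$, where $c\in[0,1]$ is the value of $\la\sigma_i\sigma_j\ra$ without it. It changes this value to $(c+\theta)/(1+\theta c)$, which is $1$-Lipschitz in $c$. Moreover, $c$ increases with the field, and $\partial_c\log(1+\theta c)\ge\theta/2$. Hence Russo's formula gives
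\[
\Phi'(u)\ge\frac\theta2\,\E_u\big[\la M^2\ra_h-\la M^2\ra_0\big].
\]
By the mean value theorem, the last expectation is at most $C\tau N^2a^2/\delta$ for some $u$. Using monotonicity in $u$, we get
\[
\frac{\E_p\la M^2\ra_0}{N^2a^2}\ge\frac{\E_{p_-}x(h)^2}{a^2}-\frac{C\tau}\delta.
\]
The model with edge probability $p_-$ and coupling $\gamma$ has $(1-\delta)\kappa$ in place of $\kappa$. Apply Lemma~\ref{lln} to it and let $\tau\downarrow0$. If $\lambda_*=1$, the right-hand side tends to $(1-\delta)z_0^2$. If $\lambda_*>1$, it tends to the value of $z_0^2$ for that model. This value is continuous at $\delta=0$, by Lemma~\ref{unique} or, for $d_*=\infty$, by continuity of $m^+$. Letting $\delta\downarrow0$ proves \eqref{lower}.
\end{proof}

Let $\varrho(h)$ be the distance between the law of $Y(h)/a$ given $G$ and the law of $V_0$. The quantiles of $Y(h)$ increase with $h$, so
\begin{equation}\label{sandwich}
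\varrho(h)\le\varrho(h')+\varrho(h'')\qquad\text{for }h'\le h\le h''.
\end{equation}

\begin{corollary}\label{small}
If $Nah\to\infty$ and $h=o(a^3)$, then $x(h)/a\to z_0$ in every $L^r$, and $\varrho(h)\to0$ in probability.
\end{corollary}

\begin{proof}
For fixed $\tau$ and large $N$,
\[
\la|M|\tanh(h|M|)\ra_0\le\la|M|\tanh(h|M|)\ra_h=Nx(h)\le Nx(\tau a^3).
\]
The first claim follows from Lemmas~\ref{lln} and~\ref{zero} as $\tau\downarrow0$. For the second, compare $Y(h)$ with $Y(\tau a^3)$ by \eqref{Ylip}.
\end{proof}

\subsection{The susceptibility}
The next lemma bounds $\dot x$ from both sides.

\begin{lemma}\label{response}
The number $\chi$ in \eqref{chi} is well defined and of order $a^{-2}$. Let $\delta\in(0,1)$.
\begin{enumerate}
\item[(a)] There are $\delta'>0$ and a test function $W$ such that, for large $N$ and all $G$ and $h$ with $\varrho(h)\le\delta'$,
\[
(1-\delta)\dot x\le(1+\delta)\chi+\chi\dot D_W.
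\]
\item[(b)] There is $\tau>0$ such that, with probability tending to one, $\dot x(h)\ge(1-\delta)\chi$ for all $h\le\tau a^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=W'$ and $K_Yw(\eta)=d\xi'(\eta)\bE w(Y+\xi(\eta))$. Since $\bE[P_if(P_i)]=2p\,\bE f(P_i+1)$,
\begin{equation}\label{Ddot}
\dot D_W=\frac1N\sum_i\dot\eta_i\,(w-K_Yw)(\eta_i)-\bE w(Y).
\end{equation}
Also, $\dot\eta_i\ge0$ and $\dot x=\frac1N\sum_i\dot\eta_i\sech^2\eta_i$.

\step{Step 1: The case $\lambda_*>1$.}
Take $w$ from Lemma~\ref{resolvent} and put $\chi_0=\bE w(V_0)>0$. The function $w$ is Lipschitz, and $\xi$ and $d\xi'/\sech^2$ converge uniformly. So for small $\delta'$, large $N$ and $\varrho(h)\le\delta'$ we have $|K_Yw-Kw|\le\delta\sech^2$ and $|\bE w(Y)-\chi_0|\le\delta\chi_0$. By \eqref{Ddot},
\[
|\dot D_W-(\dot x-\chi_0)|\le\delta(\dot x+\chi_0).
\]
For small $\tau$ this holds on all of $[\tau,2\tau]$ with probability tending to one, by Lemma~\ref{lln} and \eqref{sandwich}. The same lemma shows that $D_W(\tau)$ and $D_W(2\tau)$ tend to $0$ in probability. We integrate over $[\tau,2\tau]$. As $\delta$ is arbitrary, we obtain $(z(2\tau)-z(\tau))/\tau\to\chi_0$ as $\tau\downarrow0$. Summing over dyadic scales gives $z'(0+)=\chi_0$. Thus $\chi=\chi_0$, and $W/\chi$ satisfies (a).

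\step{Step 2: The case $\lambda_*=1$.}
Let $g_0(v)=v^2+2\theta_*z_0v/(1-\theta_*)$. From \eqref{Vmom} and $\alpha z_0^2=1$ one computes
\[
-1+(1-\theta_*^2)v^2-g_0(v)+\bE g_0(V_0+\theta_*v)=2.
\]
Let $g\in C^1$ agree with $g_0$ on $[0,L]$, be constant on $[L+1,\infty)$, and satisfy $0\le g'\le g_0'$. Then $r=g_0-g$ is non-negative and increasing, so $r(V_0+\theta_*v)\le r(v)+r(V_0/(1-\theta_*))$. For $L$ large, the last term has mean at most $\delta$. Hence
\begin{equation}\label{gineq}
-1+(1-\theta_*^2)v^2-g(v)+\bE g(V_0+\theta_*v)\ge2-\delta\qquad\text{for all }v\ge0.
\end{equation}
Take $w=1-\kappa g(\cdot/a)$, which defines a test function. Then $\kappa^{-1}(w-K_Yw)(av)$ equals
\[
-1+\frac{\lambda(1-\theta^2)\tanh^2(av)}{a^2(1-\theta^2\tanh^2(av))}-g(v)+d\xi'(av)\,\bE g\Big(\frac{Y+\xi(av)}a\Big).
\]
The second term increases in $v$, and $g$ is bounded and non-negative. So there is $v_0$ such that, for large $N$, the expression is at least $2$ for $v\ge v_0$. On $[0,v_0]$ it differs from the left-hand side of \eqref{gineq} by $O(\varrho(h))+o(1)$. For small $\delta'$ and large $N$ we thus have $w-K_Yw\ge(2-2\delta)\kappa$. As $w\le1$, \eqref{Ddot} gives $\dot D_W\ge(2-2\delta)\kappa\dot x-1$, which implies (a).

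\step{Step 3: Proof of (b).}
By concavity, $\dot x(h)\ge(x(2\tau a^3)-x(\tau a^3))/(\tau a^3)$ for $h\le\tau a^3$. Now use Lemma~\ref{lln} and $z'(0+)=a^2\chi$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{center}}
We write $o_\P$ for terms that are of smaller order in probability. Statements about convergence in probability of random laws are checked along almost surely convergent subsequences.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
First let $d_*=0$, so that $\lambda\to0$. The expected number of ordered pairs of distinct vertices joined by an undirected path is at most $N\sum_{k\ge1}d^k=o(N)$. So the total spin of the non-isolated vertices has second moment $o(N)$. The other $N-o_\P(N)$ spins are independent and uniform, and the claim follows.

Now let $d_*>0$. Put $s=\sqrt{N/|\kappa|}$, fix $t>0$, and let $h=t/s$ and $u=h/|\kappa|$. Then $Nh\sqrt{|\kappa|}=t\sqrt N|\kappa|\to\infty$. By \eqref{ME},
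\begin{equation}\label{high}
|\kappa|\,\E x^{q+1}+\E[x^q\Psi]=h\,\E x^q+O\big(\E x^{q+2}/(Nh)\big).
\end{equation}
Since $\sqrt{|\kappa|}\,x^{q+2}\le|\kappa|x^{q+1}+x^{q+3}$, the error term is of smaller order than the left-hand side. Hence $\E x^{q+1}\le(1+o(1))u\,\E x^q$, and so $\E x^q\le(1+o(1))u^q$ for all $q$. Both $u^3$ and $u^2/(Nh)$ are $O(h/(N\kappa^2))=o(h)$. So \eqref{high} with $q=0$ gives $\E x\sim u$. Therefore $x/u\to1$ in $L^2$.

The derivative of the even convex function $t\mapsto\log\la\eee^{tM/s}\ra_0$ is $Nx(t/s)/s=tx/u$. It tends to $t$ in probability for each $t>0$. So the function itself tends to $t^2/2$, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Put $s=\sqrt{N\chi}$, which is of order $\sqrt N/a$, and $b_N=Nx(1/s)-s$. We have $s=o(Na)$ and $1/s=o(a^3)$, so $b_N/(Na)\to z_0$ in probability by Corollary~\ref{small}. In view of this and Lemma~\ref{zero}, we can choose $h_1$ with $Nah_1\to\infty$ so slowly that $h_1s\to0$ and
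\begin{equation}\label{slow}
h_1(b_N-Naz_0)\to0,\qquad h_1(|M|-Naz_0)\to0
\end{equation}
in probability, the latter at zero field. Fix $t>0$ and let $h_2=t/s$. Corollary~\ref{small} applies to both $h_1$ and $h_2$.

\step{Step 1: The integrated error.}
Let $\bar y=y(a^3)+x^\circ(a^3)$. By Lemma~\ref{lln}, $\bar y/a$ is bounded in every $L^r$. Put $\omega(h)=\E[\Lambda(1+\bar y/a)\,y(h)\dot y(h)]$. We claim that, for any choice of the constant in $\Lambda$,
\begin{equation}\label{omega}
\int_{h_1}^{h_2}\omega(h)\,\dd h+h_2\,\omega(h_2)=o(a^2).
\end{equation}
By concavity, $h_2\dot y(h_2)\le2(y(h_2)-y(h_1))$ for large $N$. So the left-hand side is at most
\[
3\,\E\big[\Lambda(1+\bar y/a)\,\bar y\,(y(h_2)-y(h_1))\big].
\]
By Corollary~\ref{small} and $\E\Delta(h_1)\lesssim a^2/(Nh_1)=o(a)$,
\[
\E[y(h_2)-y(h_1)]\le h_2+\beta\,\E[x(h_2)-x(h_1)+\Delta(h_1)]=o(a).
\]
Since $0\le y(h_2)-y(h_1)\le\bar y$, H\"older's inequality gives \eqref{omega}.

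\step{Step 2: The susceptibility between $h_1$ and $h_2$.}
Let
\[
I_N(t)=N\int_{h_1}^{h_2}(x(h_2)-x(h))\,\dd h=N\int_{h_1}^{h_2}(h-h_1)\,\dot x(h)\,\dd h.
\]
Fix $\delta$ and take $\delta'$ and $W$ from Lemma~\ref{response}(a). Let $\varphi\colon[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,\delta'/2]$ and to $0$ on $[\delta',\infty)$. For $h\in[h_1,h_2]$ put $F_h=\varphi(\varrho(h)+\varrho(h_2))$. If $F_h>0$, then $\varrho\le\delta'$ on $[h,h_2]$ by \eqref{sandwich}. Therefore
\begin{equation}\label{cut}
(1-\delta)F_h\,(x(h_2)-x(h))\le(1+\delta)\chi(h_2-h)+\chi F_h\,(D_W(h_2)-D_W(h)).
\end{equation}
Define $F_h^\circ$ in the same way from $Y^\circ$. By \eqref{Ylip}, $|F_h-F_h^\circ|\lesssim(\Delta(h)+\Delta(h_2))/a$. Hence \eqref{key} and \eqref{Delta} give
\begin{equation}\label{cuterr}
|\E[F_hD_W(h)]|+|\E[F_hD_W(h_2)]|\lesssim\frac{\omega(h)+\omega(h_2)}N.
\end{equation}
Take expectations in \eqref{cut}, multiply by $N$ and integrate over $h$. By \eqref{omega}, $\chi\lesssim a^{-2}$ and $N\chi h_2^2=t^2$,
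\[
\limsup_{N\to\infty}\ \E\Big[N\int_{h_1}^{h_2}F_h\,(x(h_2)-x(h))\,\dd h\Big]\le\frac{1+\delta}{1-\delta}\cdot\frac{t^2}2.
\]
The variable in brackets is non-negative. With probability tending to one, all $F_h$ equal $1$, by Corollary~\ref{small} and \eqref{sandwich}, and then it equals $I_N(t)$. On the other hand, Lemma~\ref{response}(b) shows that $\dot x\ge(1-o_\P(1))\chi$ on $[h_1,h_2]$, so $I_N(t)\ge t^2/2-o_\P(1)$. As $\delta$ is arbitrary, Markov's inequality gives
\begin{equation}\label{Iconv}
I_N(t)\to\frac{t^2}2\qquad\text{and hence}\qquad N\int_{h_1}^{t/s}(h-h_1)\,|\dot x(h)-\chi|\,\dd h\to0
\end{equation}
in probability, for every $t>0$.

\step{Step 3: The Central Limit Theorem under $\mu_{h_1}$.}
The second statement in \eqref{Iconv}, used at $\max(t,1)$, shows that $Nx(t/s)=b_N+ts+o_\P(s)$. Therefore
\begin{align*}
\log\big\la\eee^{(t-h_1s)(M-b_N)/s}\big\ra_{h_1}&=\int_{h_1}^{h_2}(Nx(h)-b_N)\,\dd h\\
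&=(h_2-h_1)(Nx(h_2)-b_N)-I_N(t)\to\frac{t^2}2
\end{align*}
in probability. By convexity and $h_1s\to0$, the moment generating function of $(M-b_N)/s$ under $\mu_{h_1}$ tends to $\eee^{t^2/2}$ for all $t>0$. After tilting the law of this variable by $u\mapsto\eee^u$, the moment generating functions converge near $0$, so the tilted laws tend to the normal law with mean $1$ and variance $1$. Undoing the tilt gives vague, and hence weak, convergence to $\mathfrak N_{0,1}$. As $b_N/s\to\infty$, the same holds with $|M|$ in place of $M$.

\step{Step 4: Removing the field.}
Fix $\delta>0$. By \eqref{slow} and Step 3, the set $\{h_1\,|\,|M|-Naz_0|\le\delta\}$ has mass $1-o_\P(1)$ under both $\mu$ and $\mu_{h_1}$. On this set $\cosh(h_1|M|)$ varies by a factor of at most $\eee^{2\delta}$. So the total variation distance between the two laws of $|M|$ is $o_\P(1)$. Thus $(|M|-b_N)/s\Rightarrow\mathfrak N_{0,1}$. This forces $\mathrm{med}_N=b_N+o_\P(s)$ and proves (b). We also record that
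\begin{equation}\label{median}
\mathrm{med}_N=Nx(t/s)-ts+o_\P(s)\qquad\text{for every }t>0.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Let $L_N$ be the law of $M/N^{3/4}$ under $\mu$. The derivative of its logarithmic moment generating function at $t\ge1$ is $\zeta_t=N^{1/4}x(tN^{-3/4})$. For large $N$, \eqref{ME} becomes
\[
\big|\E[\zeta_t^qN^{3/4}\Psi]-t\,\E\zeta_t^q\big|\le C\,\E[\zeta_t^{q+1}+\zeta_t^{q+2}],
\]
and the first expectation is comparable to $\E\zeta_t^{q+3}$. The constants do not depend on $t$. With $q=3$ we get $\|\zeta_t\|_6\le Ct^{1/3}$. With $q=0$ we then get $\E\zeta_t^3\ge ct$ for $t\ge t_0$. By the Paley-Zygmund inequality, $\P[\zeta_t\ge ct^{1/3}]\ge c$ for $t\ge t_0$ and large $N$, with a new $c>0$.

Since $\int\eee^{\pm tu}L_N(\dd u)\le\eee^{t\zeta_t}$, the sequence $(L_N,(\zeta_t)_{t\in\mathbb N})$ is tight. Pass to a subsequence and to a Skorokhod coupling in which it converges almost surely. The limit $L$ of $L_N$ is symmetric and has a finite logarithmic moment generating function $\Gamma$, and $\zeta_t\to\Gamma'(t)$.

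By Fatou's lemma, $\liminf_{t\to\infty}\Gamma'(t)/t=0$ almost surely. So $L$ is not a non-degenerate normal law. Neither is its image under $u\mapsto|u|$, which lives on $[0,\infty)$. With probability at least $c$, the function $\Gamma'$ is unbounded, and then both laws have unbounded support.

If one of the limit theorems in (c) held, the Kolmogorov distance from $L_N$, or from its image, to the family of normal laws would tend to $0$ in probability. The corresponding limit would then almost surely be normal or a point mass. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{center}]
Here $a=1$ and $s$ is of order $\sqrt N$. A sequence is an admissible centering if and only if it equals $\mathrm{med}_N+o_\P(\sqrt N)$.

\step{Step 1: Bounded degree.}
Let $d_*<\infty$ and suppose that a deterministic centering exists. By \eqref{median}, $Nx(1/s)=c_N+o_\P(\sqrt N)$ with deterministic $c_N$. Obtain $\tilde G$ from $G$ by adding each absent edge with probability $N^{-3/2}$, and keep $\gamma$ and $s$. The likelihood ratio of $\tilde G$ with respect to $G$ has second moment at most $(1+N^{-3}/p)^{N^2}=O(1)$. So the same asymptotics hold on $\tilde G$.

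With probability tending to one, $G$ has at least $cN$ isolated vertices and, by Corollary~\ref{small}, at least $cN$ vertices with $m_j\ge c$. Then at least $c'\sqrt N$ of the former receive an edge to one of the latter. By Griffiths' inequalities, their magnetizations rise from $\tanh(1/s)$ to at least $\theta c$, and no $m_i$ decreases. So $Nx(1/s)$ grows by at least a multiple of $\sqrt N$, a contradiction.

\step{Step 2: The solution for large degree.}
From now on $d\to\infty$. Then $\theta\to0$, $\lambda_*=\beta_*$ and $z_0=m^+=m^+(\beta_*)$. Let $X$ be as in the theorem. Since $\Var X=d\,\bE\xi(X)^2\le\beta^2\bE X^2/d$, we have $X/\bE X\to1$ in $L^2$. Also $\lambda\bar m_N\le\bE X\le\beta\bar m_N$. If $\bE X\to0$ along a subsequence, then $\bar m_N\sim\bE X$, which contradicts $\lambda_*>1$. Hence $X\to\beta_*m^+$ in $L^2$.

For fixed $\beta$ we have $\bE X=\beta\bar m_N+O(d^{-2})$ and $\Var X\sim(\beta m^+)^2/d$, and the fourth central moment is $O(d^{-2})$. Taylor's formula gives
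\[
\bar m_N=\tanh(\beta\bar m_N)-\frac{\beta^2(m^+)^3(1-(m^+)^2)+o(1)}d.
\]
Linearizing at $m^+$ yields the expansion in \eqref{expansion}. The formula for $\chi$ follows by differentiating $m=\tanh(h+\beta m)$.

\step{Step 3: The size of $D_W$.}
Fix $t>0$ and let $h=t/s$. Write $D_k$ and $U_k$ for $D_W$ and $U_W$ at the field $h$, with $W=\tanh^k$. This function satisfies $|W'|\le k$ and $|W''|\lesssim k^2$. We claim that
\begin{equation}\label{Dsmall}
\sum_{k\ge1}\theta^{k-1}|D_k|=o_\P(N^{-1/2}).
\end{equation}
Let $F=\varphi(\varrho(h/2)+\varrho(h))$, with $\varphi$ as in the proof of Theorem~\ref{main}(b) for $\delta=1/2$. By \eqref{omega}, $\omega(h/2)+\omega(h)=o(\sqrt N)$. So $\E|F-F^\circ|$ and $\E\Delta(h/2)$ are $o(N^{-1/2})$, and \eqref{cut} and \eqref{cuterr} give $\E[F(x(h)-x(h/2))]\lesssim h$. By concavity,
\begin{equation}\label{sus}
\E[F^\circ\dot x^\circ(h)]\le\frac2h\,\E\big[F(x(h)-x(h/2))+|F-F^\circ|+\Delta(h/2)\big]\lesssim1.
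\end{equation}

Next, $|U_k|\lesssim k(\Lambda yR+\Delta+\bE|\hat Y-Y^\circ|)$. We multiply by $\Lambda\dot y$ and apply $\E^\circ$. For the first two terms we use Lemma~\ref{cond}, $\dot y\le\Lambda/h$ and $\Delta\le\Lambda/(Nh)$. For the third, note that given $G^\circ$ the variables $\hat Y$ and $Y^\circ$ have the same mean and variances at most $\beta\gamma$, and that switching on one edge changes $\hat Y$ by at most $\gamma$. By the Cauchy-Schwarz inequality, $\Lambda\,\bE|\hat Y-Y^\circ|$ thus has $\E^\circ$-mean $O(\sqrt\gamma)$, also conditionally on $\eps_e=1$. Altogether,
\begin{equation}\label{Usmall}
\E^\circ[\Lambda\dot y\,|U_k|]\lesssim k\Big(\sqrt\gamma+\frac1{Nh}\Big)(1+\dot x^\circ).
\end{equation}

Let $Q$ be $\sqrt ND_k$ truncated to $[-1,1]$, and define $Q^\circ$ likewise from $x_k^\circ-\bE\tanh^kY^\circ$. Then $|Q-Q^\circ|\lesssim k\sqrt N\Delta$. Write $FQ=(F-F^\circ)Q+F^\circ(Q-Q^\circ)+F^\circ Q^\circ$. Lemma~\ref{identity} and $|U_k|\le1$ give
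\[
\sqrt N\,\E[FQD_k]\lesssim\sqrt N\,\E|F-F^\circ|+k\,\E[F^\circ\Lambda\dot y\,|U_k|]+\frac{k^2\omega(h)}{\sqrt N}.
\]
By \eqref{sus} and \eqref{Usmall}, this is $k^2o(1)$, uniformly in $k$. For every $\delta\in(0,1)$ we have $\sqrt N|D_k|\le\delta+\sqrt NQD_k/\delta$. Hence $\sqrt N\,\E[F|D_k|]\le k^2o(1)$. Since $\P[F=1]\to1$, this proves \eqref{Dsmall}.

\step{Step 4: Stability.}
Let $\zeta_k=x_k-\bE\tanh^kX$. Let $\nu$ be the empirical law of the $\eta_i$ and $\pi$ the law of $X$. Then $Y-h$ and $X$ are the Poisson sums in \eqref{rde} built from $\nu$ and $\pi$. Let $\tilde Y$ be the sum built from $r\nu+(1-r)\pi$, with $r$ uniform on $[0,1]$. Differentiation in $r$ shows that, for bounded $f$,
\[
\bE f(Y-h)-\bE f(X)=d\int\bE[f(\tilde Y+\xi(\eta))-f(\tilde Y)]\,(\nu-\pi)(\dd\eta).
\]
With $T=\tanh\tilde Y$ and $u=\theta\tanh\eta$, we have $\tanh^k(\tilde Y+\xi(\eta))=((T+u)/(1+Tu))^k$. As a function of complex $u$, this is bounded by $1$ on the unit disc, so its Taylor coefficients are bounded by $1$. Consequently,
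\[
\zeta_k=D_k+O(kh)+\lambda\sum_{j\ge1}\theta^{j-1}A_{kj}\zeta_j,\qquad|A_{kj}|\le1,\quad A_{11}=\bE(1-T^2).
\]
Given $r$, the variable $\tilde Y$ has variance $O(\gamma)$ and mean $\beta_*m^+ +o_\P(1)$, by Corollary~\ref{small} and Step 2. So $\lambda A_{11}\to\beta_*(1-(m^+)^2)<1$ in probability.

Put $\Sigma=\sum_{j\ge2}\theta^{j-1}|\zeta_j|$ and $\mathcal D=h+\sum_k\theta^{k-1}|D_k|$. With probability tending to one, the equation for $k=1$ gives $|\zeta_1|\lesssim\mathcal D+\Sigma$, and the others give $\Sigma\lesssim\mathcal D+\theta(|\zeta_1|+\Sigma)$. As $\theta\to0$, we get $|\zeta_1|\lesssim\mathcal D$. By \eqref{Dsmall} and \eqref{median},
\[
|\mathrm{med}_N-N\bar m_N|\le Ct\sqrt N+o_\P(\sqrt N),
\]
where $C$ does not depend on $t$. Since $t>0$ is arbitrary, $N\bar m_N$ is admissible. The last claim of the theorem now follows from \eqref{expansion}.
\end{proof}

\begin{remark}
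The low temperature limit theorem for the free energy in \cite{CO} excludes the discontinuity points of the limiting edge correlation, and it is left open there whether such points exist. This correlation is a continuous functional of $\theta$ and of the maximal solution of \eqref{rde} with $h=0$. Lemma~\ref{unique} therefore shows that there are none in the low temperature regime.
\end{remark}

\begin{remark}
We have not identified the limit law inside the critical window; for the cases that are known see \cite{KLS2,PS}. Also, Theorem~\ref{center} assumes $\lambda_*>1$. When $\lambda\to1$ from above, Theorem~\ref{main}(b) is proved only with the graph-dependent centering.
\end{remark}

\end{document}
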